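\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Corollary}[Lemma]{Corollary}
\newtheorem{Definition}[Lemma]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\bB}{\mathbf{B}}
\newcommand{\eps}{\varepsilon}
\newcommand{\jap}[1]{\langle #1\rangle}
\newcommand{\eop}{\hfill$\Box$}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Tr}{Tr}

\begin{document}

\begin{center}
{\Large\bf Strong solutions of the viscous Burgers equation for initial data of arbitrary growth. The coercive case}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{quote}
\footnotesize
We solve the viscous Burgers equation $(\partial_t-\Delta+u\cdot\nabla)u=g$ on $\R_+\times\R^d$, $d\ge1$, for every continuous initial velocity such that $x\cdot u_0(x)\ge -o(|x|^2)$ and every locally H\"older forcing term $g=o(|x|)$. The data need not be gradients, and nothing is assumed about the size of $u_0$. If only $x\cdot u_0(x)\ge-(\lambda+o(1))|x|^2$, the solution lives up to time $1/\lambda$, and this is optimal. It grows at most linearly in $x$ at each positive time, and it is unique in a natural class under an Osgood condition on the compressive part of $u_0$. The main tool is a virial identity for the random characteristics, in which the vorticity appears with a favourable sign. For bounded data we also find the optimal rate of convergence of the successive approximations by linear transport equations.
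\end{quote}

\noindent{\bf Keywords:} viscous Burgers equation, unbounded data, virial identity, maximum principle, uniqueness classes.

\smallskip
\noindent{\bf Mathematics Subject Classification (2020):} 35A01, 35A02, 35B45, 35B50, 35K45, 35Q35.

\tableofcontents

\section{Introduction and scheme of proof}

\subsection{Introduction}

This article deals with the Cauchy problem
\begin{equation}\label{eq:B}
(\partial_t-\nu\Delta+u\cdot\nabla)u=g,\qquad u\big|_{t=0}=u_0
\end{equation}
for a vector field $u(t,x)\in\R^d$, $x\in\R^d$, $d\ge1$. When $u_0$ and $g$ are gradients, the Cole--Hopf transformation makes the problem linear. For other data there is no such reduction, and the global theory rests on bounds for $|u|$ of maximum principle type. Along these lines Unterberger constructed global solutions for bounded data with two bounded derivatives \cite{Unt1}, and then for data growing like a power of $|x|$ smaller than $1$ \cite{Unt2}. Our purpose is to remove the restriction on the size of $u_0$. Only its inward radial component has to be controlled.

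We take $\nu=1$, which is achieved by replacing $(t,u,g)$ with $(\nu t,u/\nu,g/\nu^2)$, and we write $\jap x:=(1+|x|^2)^{1/2}$.

\medskip
\noindent{\bf Assumptions.}
{\em\begin{itemize}
\item[(i)] (initial condition) $u_0$ is continuous, and
\[
\lambda:=\max\Big(0,\ \limsup_{|x|\to\infty}\frac{-x\cdot u_0(x)}{|x|^2}\Big)<\infty;
\]
\item[(ii)] (forcing term) $g$ is locally H\"older continuous on $\R_+\times\R^d$, and for each $T$ one has $\sup_{t\le T}|g(t,x)|=o(|x|)$ as $|x|\to\infty$.
\end{itemize}}

\begin{Definition}
Let $T^*:=1/\lambda\in(0,+\infty]$. A {\em classical solution} of \eqref{eq:B} is one which is continuous for $t\ge0$ and $C^{1,2}$ for $t>0$. It is {\em admissible} if, on each compact interval $[0,T]$ where it is defined, $x\cdot u(t,x)\ge-A\jap x^2$ for some constant $A$. The {\em compression} of $u_0$ is the nondecreasing function
\[
h(r):=\sup_{|x|,|y|\le r,\ x\ne y}\Big(-(u_0(x)-u_0(y))\cdot\frac{x-y}{|x-y|}\Big)_+ .
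\]
\end{Definition}

\begin{Theorem}\label{th:main}
Under the above Assumptions the following holds.
\begin{itemize}
\item[(i)] (existence) Equation \eqref{eq:B} has an admissible solution $u$ on $[0,T^*)$, which is smooth for $t>0$ if $g$ is smooth. In particular $u$ is global if $x\cdot u_0(x)\ge-o(|x|^2)$.

\item[(ii)] (estimates) Let $\mu,B\ge0$ and $T>0$ be such that $\mu T<1$ and
\begin{equation}\label{eq:muB}
x\cdot u_0(x)\ge-\mu|x|^2-B,\qquad x\in\R^d .
\end{equation}
There is a constant $C$, depending only on $d,T,\mu,B$ and $g$, such that this solution satisfies, for $0<t\le T$,
\begin{gather}
t|u(t,x)|^2\le x\cdot u(t,x)+C\jap x^2,\label{eq:key}\\
|u(t,x)|\le C\,\frac{\jap x}{t},\qquad |\nabla u(t,x)|\le C\,\frac{\jap x^2}{t^2},\label{eq:lin}\\
|u(t,x)|\le\sup_{|y|\le C\jap x}|u_0(y)|+C\jap x .\label{eq:loc}
\end{gather}
If $g=0$, then $X:=x-tu(t,x)$ satisfies
\begin{equation}\label{eq:explicit}
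(1-\mu t)|X|^2\le x\cdot X+(B+2d)\,t .
\end{equation}

\item[(iii)] (uniqueness) There is at most one admissible solution on any time interval $[0,T]$, provided
\begin{equation}\label{eq:osgood}
\int_1^\infty\frac{dr}{r+h(r)}=+\infty .
\end{equation}
\end{itemize}
\end{Theorem}

Some comments are in order.

\begin{enumerate}
\item (the hypothesis on $u_0$) The time $T^*$ is the supremum of the times $t$ at which the free flow $y\mapsto y+tu_0(y)$ is coercive. Every continuous $u_0=o(|x|)$ has a unique global admissible solution. Global existence also holds for $u_0(x)=f(x)\,(-x_2,x_1)$ in the plane, with $f$ an arbitrary continuous function. However large or oscillating $f$ is, the solution has linear growth at once, and \eqref{eq:lin} does not depend on $f$.

\item (viscosity) For general $\nu$ the time $T^*$ is unchanged, and $2d$ becomes $2d\nu$ in \eqref{eq:explicit}. Thus $g=0$ and $x\cdot u_0\ge-B$ give
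\[
\Big|u(t,x)-\frac x{2t}\Big|^2\le\frac{|x|^2}{4t^2}+\frac{B+2d\nu}{t}\qquad\text{for all }t>0,
\]
a bound which stays finite as $\nu\to0$.

\item (uniqueness) Condition \eqref{eq:osgood} holds if $u_0=O(|x|\log|x|)$. It also holds if $u_0$ is the sum of such a field and of a continuous monotone field of any growth. Admissibility cannot simply be dropped when $d\ge2$: if $\vartheta$ is Tychonoff's nonzero solution of the heat equation with zero initial value \cite{Tyc}, then $(0,\vartheta(t,x_1),0,\dots,0)$ solves \eqref{eq:B} with zero data.

\item (the hypothesis on $g$) One cannot replace $o(|x|)$ by $O(|x|)$. For $u_0=0$ and $g=-\eps^2x$, the solution $-\eps\tan(\eps t)\,x$ blows up, and the proof of (iii), which uses only $|g|\le A\jap x$, shows that there is no other admissible one.

\item (what is not proved) We do not know whether (iii) holds without \eqref{eq:osgood}. By Lemma \ref{lem:bernstein}, admissible solutions have linear growth for $t>0$, so two of them could separate only at $t=0$. Nor do we have an existence criterion for general fields in integrated form, like the one the Cole--Hopf formula gives for gradients.
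\end{enumerate}

Among conditions given by a monotone bound on the inward velocity, ours is necessary and sufficient.

\begin{Corollary}\label{cor:sharp}
Let $g=0$.
\begin{itemize}
\item[(i)] Let $k:\R_+\to\R_+$ be nondecreasing. Then \eqref{eq:B} has a global admissible solution for every continuous $u_0$ with $x\cdot u_0(x)\ge-|x|\,k(|x|)$ if and only if $k(r)=o(r)$ as $r\to\infty$.
\item[(ii)] For $u_0=-\lambda x$, $\lambda>0$, there is no admissible solution on $[0,1/\lambda]$.
\end{itemize}
\end{Corollary}

For bounded data, the solution is obtained in \cite{Unt1} as the limit of the scheme
\begin{equation}\label{eq:scheme}
u^{(-1)}:=0,\qquad(\partial_t-\Delta+u^{(m-1)}\cdot\nabla)u^{(m)}=g,\quad u^{(m)}\big|_{t=0}=u_0\qquad(m\ge0),
\end{equation}
where $u^{(m)}$ is the bounded solution. Our second theorem gives the rate of convergence. Let $v^{(m)}:=u^{(m)}-u^{(m-1)}$ and $u_t:=u(t,\cdot)$.

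\begin{Theorem}\label{th:scheme}
Assume in addition that $u_0$ and $g$ are bounded for $t\le T$, and set
\[
K_0:=\|u_0\|_\infty+\int_0^T\|g_s\|_\infty\,ds,\qquad K:=K_0^2+\sup_{s\le T}\|g_s\|_\infty^{2/3},\qquad\theta(t):=Kt+\sqrt{Kt}.
\]
There is $c=c(d)$ such that the following holds for $0<t\le T$.
\begin{itemize}
\item[(i)] (uniform estimates) $\|u^{(m)}_t\|_\infty\le K_0$ and $\|\nabla u^{(m)}_t\|_\infty\le c\,\theta(t)/t$ for $m\ge0$.
\item[(ii)] (convergence) For $m\ge1$,
\[
\|v^{(m)}_t\|_\infty\le K_0\Big(\frac{c\,\theta(t)}m\Big)^m,\qquad\|\nabla v^{(m)}_t\|_\infty\le\frac{\theta(t)}t\Big(\frac{c\,\theta(t)}m\Big)^m .
\]
\item[(iii)] (optimality) There are a smooth $u_0$, bounded with all its derivatives, and $c'>0$ such that, for $g=0$, both $\|v^{(m)}_1\|_\infty$ and $\|\nabla v^{(m)}_1\|_\infty$ are at least $(c'/m)^m$ for all large $m$.
\end{itemize}
\end{Theorem}

In \cite[Theorem 1.1]{Unt1} the gradient of $v^{(m)}$ is bounded by $cK(cKt/m)^{\beta m}$ for $\beta<\frac12$, with a larger $K$ involving derivatives of the data, and it is suggested that this range of $\beta$ cannot be extended. Theorem \ref{th:scheme} gives $\beta=1$ as soon as $Kt$ is bounded below, and shows that $\beta>1$ is false. For small $Kt$ and data as smooth as in \cite{Unt1}, the value $\beta=1$ is in \cite[Theorem 2.1]{Unt1}.

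\bigskip
We now turn to earlier work. For gradient data and $g=0$, existence and lifespan can be read off from Hopf's formula \cite{Hopf} and Widder's theorem on positive temperatures \cite{Wid}. For general data the use of the maximum principle goes back to Kiselev and Ladyzhenskaya \cite{KL}, see also \cite{LSU}. Later results lower the regularity of the data \cite{BGN,PR,BDZZ} but do not allow growth at infinity. In the theory of forward-backward stochastic equations, Lipschitz data of linear growth are handled under a monotonicity condition \cite{HP}.

The closest result we know is that of \cite{Unt2}. It gives global existence for $g=0$ and $u_0\in C^2$, with polynomially bounded derivatives, such that $|u_0|\le U(1+|x|)^{1/\kappa}$, $\kappa>1$. Theorem \ref{th:main} contains this existence statement. That paper also states an extension to data which are polynomially large in sparse thin annuli. We cover such data for all times only if their inward radial component remains $o(|x|)$. Some restriction on this component is unavoidable. Indeed, let $d=1$ and let $u_0$ consist of negative bumps of unit width and height $R^3$ at the points $R=5^n$. Then \eqref{eq:widder} below rules out a classical solution on any time interval.

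\subsection{Scheme of proof}

Let $\cL:=\partial_t-\Delta+u\cdot\nabla$, and suppose for the moment that $g=0$. One would like to propagate a lower bound on $x\cdot u$. However,
\[
\cL(x\cdot u)=P,\qquad P:=|u|^2-2\dv u,
\]
and $P$ has no sign. The observation on which the paper rests is that
\[
\cL P=-|\Omega|^2,\qquad\Omega:=\nabla u-(\nabla u)^T .
\]
Hence the second moment $N(s)$ of the random characteristic at time $s$ satisfies $N'''\le0$. Comparing the integral of the concave function $N'$ with the trapezoid rule gives an inequality which involves no derivative of $u$, and no information on $u_0$ other than $x\cdot u_0$. This yields \eqref{eq:key}, see section 2.

In section 3 we approximate the data by compactly supported ones and pass to the limit. This requires a local bound down to $t=0$, where \eqref{eq:lin} degenerates. For uniqueness we need two more facts: admissible solutions automatically have linear growth for $t>0$, and the symmetric part of their gradient is bounded from below in terms of $h$. These three local estimates are proved in section 5, which is independent of the other sections. Theorem \ref{th:scheme} is proved in section 4.

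Several tools are borrowed. The representation of $u$ by backward random characteristics is standard, see \cite{ED,Unt2}. For gradient flows $u=-2\nabla\log Z$ one has $P=4\partial_tZ/Z$, a quantity familiar from the Li--Yau inequality \cite{LY}. Lemma \ref{lem:bernstein} is a cut-off argument in the manner of Bernstein. Lemma \ref{lem:compression} uses coupling by reflection \cite{LR} in its analytic form \cite{IL,PP}; for gradient flows, related bounds are in \cite{CCE}. The iteration over balls in the uniqueness proof follows T\"acklind's idea for the heat equation \cite{Tac}. We have not found the virial identity in the literature for fields with vorticity.

We use the following classical facts without proof.
\begin{itemize}
\item[(F1)] If $u_0$ and $g$ are smooth and bounded with all their derivatives for $t\le T$, then \eqref{eq:B} has a solution with the same property (\cite[Ch.~VII]{LSU}, \cite[Corollary 1.2]{Unt1}). We call such a solution {\em regular}.
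\item[(F2)] If $(\partial_t-\Delta+b\cdot\nabla)z=f$ in $Q=[t-\ell^2,t]\times\bar B(x,\ell)$ and $\ell\sup_Q|b|\le1$, then
\[
|\nabla z(t,x)|\le C(d)\big(\ell^{-1}\sup_Q|z|+\ell\sup_Q|f|\big).
\]
On smaller cylinders, H\"older norms of $z$ and $\nabla z$ are bounded in terms of $\ell$, $\sup_Q|z|$ and $\sup_Q|f|$. This is the interior $L^p$ estimate \cite[Ch.~VII]{Lie} combined with Sobolev's imbedding.
\item[(F3)] A continuous weak solution of $(\partial_t-\Delta)z=f$ with $f$ locally H\"older continuous is $C^{1,2}$, and the Schauder estimates hold \cite[Ch.~IV]{Lie}.
\end{itemize}

{\em Notations.} We write $\nabla u=(\partial_ju_i)_{ij}$, and matrices carry the Hilbert--Schmidt norm. For $R\ge1$ we set $\bB_R:=\{\jap x\le R\}$. The constants $C$ may change from line to line.

\section{Virial estimates}

In this section $u$ is a regular solution on $[0,T]$. Fix $t\in(0,T]$ and $x\in\R^d$. Let $Y$ solve
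\[
dY_r=-u(t-r,Y_r)\,dr+\sqrt2\,dW_r,\qquad Y_0=x,
\]
where $W$ is a Brownian motion. For a function $f=f(s,y)$ and $0\le s\le t$, put
\[
\E_s[f]:=\E f(s,Y_{t-s}),\qquad\|f\|_s:=\E_s[|f|^2]^{1/2}.
\]
If $f$ is smooth with polynomially bounded derivatives, It\^o's formula gives
\begin{equation}\label{eq:ito}
\E_t[f]=f(t,x),\qquad\frac d{ds}\E_s[f]=\E_s[\cL f].
\end{equation}
Let $X(s,y):=y-su(s,y)$, so that $\cL X=-sg$.

\begin{Lemma}[virial identity]\label{lem:virial}
One has
\begin{equation}\label{eq:virial}
\E_0\big[|y|^2+t\,y\cdot u_0\big]+\int_0^ts(t-s)\,\E_s[|\Omega|^2]\,ds=x\cdot X(t,x)+2dt-\cR,
\end{equation}
where
\[
\cR:=\int_0^t\E_s\big[(2(t-s)X-ty)\cdot g+2s(t-s)\dv g\big]\,ds .
\]
\end{Lemma}

{\bf Proof.} The equation gives
\[
\cL|u|^2=2u\cdot g-2|\nabla u|^2,\qquad\cL\dv u=\dv g-\Tr((\nabla u)^2).
\]
Since $|\Omega|^2=2|\nabla u|^2-2\Tr((\nabla u)^2)$, we obtain the last of the three identities
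\[
\cL|y|^2=2y\cdot u-2d,\qquad\cL(y\cdot u)=P+y\cdot g,\qquad\cL P=-|\Omega|^2+2u\cdot g-2\dv g ;
\]
the first two are immediate. Let $\tau(s):=s(t-s)$ and
\[
G:=|y|^2+\tau'(s)\,(y\cdot u-d)-\tau(s)P .
\]
As $\tau''=-2$, all the terms containing neither $g$ nor $\Omega$ cancel in $\cL G$, and
\[
\cL G=\tau|\Omega|^2+(\tau'y-2\tau u)\cdot g+2\tau\dv g .
\]
Here $\tau'y-2\tau u=2(t-s)X-ty$. Moreover $G(0,y)=|y|^2+t\,y\cdot u_0-dt$ and $G(t,x)=x\cdot X(t,x)+dt$. It remains to integrate \eqref{eq:ito} over $[0,t]$.\eop

\medskip
The next lemma bounds $\cR$ without using any derivative of $g$. Set
\[
D_0:=\|y\|_0,\qquad D:=\max_{s\le t}\|y\|_s,\qquad\Gamma:=\int_0^t\|g\|_s\,ds,\qquad\Xi:=D_0+t\Gamma .
\]

\begin{Lemma}\label{lem:R}
One has
\[
|X(t,x)|\le\Xi,\qquad D\le|x|+\Xi+\sqrt{dt},\qquad|\cR|\le t\Gamma\big(D+3\Xi+\sqrt{2dt}\big).
\]
\end{Lemma}

{\bf Proof.} If $\cL z=f$, then \eqref{eq:ito} gives $\frac d{ds}\|z\|_s^2+2\|\nabla z\|_s^2\le2\|z\|_s\|f\|_s$. With $J:=\|z\|_0+\int_0^t\|f\|_s\,ds$, it follows that $\|z\|_s\le J$ and $2\int_0^t\|\nabla z\|_s^2\,ds\le J^2$. We apply this to $X$, and to the bounded solution $w$ of $\cL w=g$, $w|_{s=0}=0$. This gives
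\begin{equation}\label{eq:energy}
\|X\|_s\le\Xi,\qquad2\int_0^t\|\nabla X\|_s^2\,ds\le\Xi^2,\qquad2\int_0^t\|\nabla w\|_s^2\,ds\le\Gamma^2 .
\end{equation}
The first claim is the case $s=t$ of the first inequality.

The function $N(s):=\|y\|_s^2$ satisfies $sN'=2N-2\E_s[y\cdot X]-2ds$. At an interior maximum we thus have $N\le\Xi\sqrt N+dt$, whence $\sqrt N\le\Xi+\sqrt{dt}$. At the endpoints, $\sqrt{N(0)}\le\Xi$ and $\sqrt{N(t)}=|x|$. This proves the second claim.

The first term of $\cR$ is at most $t\Gamma(2\Xi+D)$ in absolute value. For the second term we use $\cL\dv w=\dv g-\Tr(\nabla u\,\nabla w)$ and $s\nabla u=I-\nabla X$. Applying \eqref{eq:ito} to $\tau\dv w$, which vanishes at $s=0$ and $s=t$, we find
\[
\int_0^t\tau\,\E_s[\dv g]\,ds=\int_0^t\E_s\big[s\dv w-(t-s)\Tr(\nabla X\,\nabla w)\big]\,ds .
\]
By \eqref{eq:energy} and the Cauchy--Schwarz inequality, this is at most $\frac12t\Gamma(\sqrt{2dt}+\Xi)$ in absolute value.\eop

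\begin{Theorem}[a priori estimate]\label{th:apriori}
Assume \eqref{eq:muB} with $\mu T<1$. Let $\eps:=(1-\mu T)/(34T^2)$, and assume that $|g(s,y)|\le\eps|y|+B'$ for $s\le T$. Then \eqref{eq:key} holds with $C=C(d,T,\mu,B,B')$. If $g=0$, then \eqref{eq:explicit} holds.
\end{Theorem}

{\bf Proof.} Dropping the vorticity term in \eqref{eq:virial}, we get
\begin{equation}\label{eq:D0}
(1-\mu t)D_0^2\le x\cdot X(t,x)+(B+2d)t+|\cR| .
\end{equation}
If $g=0$, then $\cR=0$ and $|X(t,x)|\le D_0$, which proves \eqref{eq:explicit}.

In general $\Gamma\le t(\eps D+B')$ and $\eps T^2\le\frac12$. Lemma \ref{lem:R} gives $D\le D_0+\frac12D+C\jap x$. Therefore
\[
D\le2D_0+C\jap x,\qquad\Gamma\le t(2\eps D_0+C\jap x),\qquad\Xi\le2D_0+C\jap x,
\]
and
\[
|\cR|\le t^2(2\eps D_0+C\jap x)(8D_0+C\jap x)\le t^2(17\eps D_0^2+C\jap x^2).
\]
By the choice of $\eps$, \eqref{eq:D0} becomes $\frac12(1-\mu T)D_0^2\le2|x|D_0+C\jap x^2$. Hence $D_0\le C\jap x$.

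It follows that $|\cR|\le Ct^2\jap x^2$ and $|X(t,x)|^2\le\Xi^2\le D_0^2+Ct^2\jap x^2$. A second use of \eqref{eq:D0} now gives, at the point $(t,x)$,
\[
|X|^2-x\cdot X\le\mu tD_0^2+(B+2d)t+Ct^2\jap x^2\le Ct\jap x^2 .
\]
The left-hand side equals $t\,(t|u|^2-x\cdot u)$.\eop

\section{Proof of main theorem}

\noindent{\bf Proof of Theorem \ref{th:main} (i) and (ii).} Let $\chi_k$ be a continuous cut-off with values in $[0,1]$, equal to $1$ on $B(0,k)$ and to $0$ outside $B(0,2k)$. Choose smooth fields $u_0^k$ and $g^k$, supported in $|x|\le3k$, such that
\[
|u_0^k-\chi_ku_0|\le k^{-2},\qquad|g^k-\chi_kg|\le k^{-1}\quad\text{for }t\le k .
\]
By (F1) there is a regular solution $u^k$ on $[0,k]$ with these data.

For each $T<T^*$ there is a pair $(\mu,B)$ satisfying \eqref{eq:muB} and $\mu T<1$; take any such pair. Then $u_0^k$ satisfies \eqref{eq:muB} with $B+3/k$ in place of $B$. By Assumption (ii), the hypothesis of Theorem \ref{th:apriori} on $g^k$ holds for $k\ge T$, with $B'$ independent of $k$. So $u^k$ satisfies \eqref{eq:key} uniformly in $k$. In particular
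\[
x\cdot u^k\ge-C\jap x^2,\qquad|u^k|\le C\jap x/t .
\]
By Corollary \ref{cor:local}, $u^k$ also satisfies \eqref{eq:loc} uniformly in $k$. Thus $(u^k)$ is bounded on compact subsets of $[0,T^*)\times\R^d$. By (F2), a subsequence converges together with its gradient, locally uniformly in $(0,T^*)\times\R^d$. The limit $u$ is a weak solution, and $g-u\cdot\nabla u$ is locally H\"older continuous. By (F3), $u$ is $C^{1,2}$, and it is smooth if $g$ is.

We check the initial condition at a point $x_0$. Let $V$ bound $|u^k|$ and $|g^k|$ on $[0,T]\times\bar B(x_0,1)$, and let $\delta>0$. For some $N$ and all large $k$, the maximum principle on this cylinder gives, for each component,
\[
|u_i^k(t,x)-u_{0,i}(x_0)|\le\delta+N|x-x_0|^2+\big(2N(d+V)+V\big)t .
\]
Hence $u(t,x)\to u_0(x_0)$ as $(t,x)\to(0,x_0)$.

Estimates \eqref{eq:key}, \eqref{eq:loc}, \eqref{eq:explicit} and the first bound in \eqref{eq:lin} pass to the limit, and \eqref{eq:key} shows that $u$ is admissible. The gradient bound follows from (F2) with $\ell=ct/\jap x$ and $c$ small.\eop

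\bigskip
\noindent{\bf Proof of Theorem \ref{th:main} (iii).} Let $u,\tilde u$ be admissible solutions on $[0,T]$. Choose $A\ge1$ such that both satisfy \eqref{eq:A} below. Let $M\ge2$ be the constant of Lemma \ref{lem:barrier} for $n=d$, and $C_1$ that of Lemma \ref{lem:compression}. Set
\[
R_j:=M^j,\qquad H_j:=R_{j+1}+h(C_1R_{j+1}),\qquad a_j:=R_jH_j .
\]
Then $a_{j+1}\ge2a_j$ and $a_j\ge R_j^2$. The integral in \eqref{eq:osgood} over $[C_1R_{j+1},C_1R_{j+2}]$ is at most $C_1M^2R_j/H_j$, so that
\begin{equation}\label{eq:div}
\sum_jR_j/H_j=+\infty .
\end{equation}

The difference $w:=u-\tilde u$ solves $\cL w=-(w\cdot\nabla)\tilde u$, where $\cL$ has drift $u$. By Lemma \ref{lem:compression}, at points of $(0,T]\times\bB_{R_{j+1}}$ where $w\ne0$,
\[
\cL|w|\le p_j(t)|w|,\qquad p_j(t):=C_1H_j(H_j+t^{-1/2}).
\]
For $t_1\ge0$ and $\delta>0$ one has $\int_{t_1}^{t_1+\delta}p_j\le C_1(2H_j^2\delta+1)$. By Lemma \ref{lem:bernstein}, the function $z:=|w|\exp(-\int_{t_1}^tp_j)$ is at most $CR_j(t-t_1)^{-4/3}$ on $\bB_{R_{j+1}}$. We may therefore apply Lemma \ref{lem:barrier} to $z$, with $\gamma=0$ and initial time $t_1$. Writing $m_j(t):=\sup_{\bB_{R_j}}|w_t|$, we obtain
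\[
m_j(t)\le e^{C_2(H_j^2\delta+1)}\Big(m_{j+1}(t_1)+C_2R_je^{-R_j^2/(C_2\delta)}\Big),\qquad t_1\le t\le\min(T,t_1+\delta),
\]
with $C_2$ independent of $j$, $t_1$ and $\delta$.

Take $\delta=\delta_j:=R_j/(2C_2H_j)$. If $m_{j+1}(t_1)\le e^{-a_{j+1}}$, then on this time interval
\[
m_j(t)\le e^{C_2+a_j/2}(1+C_2R_j)\,e^{-2a_j}\le e^{-a_j},
\]
provided $j\ge j_0$, where $j_0$ depends only on $C_2$. Also $m_j\le m_{j+1}$ and $m_J(0)=0$. By downward induction on $j$, we conclude that for $j_0\le j\le J$,
\[
m_j(t)\le e^{-a_j}\qquad\text{for }0\le t\le\min(T,\delta_j+\dots+\delta_{J-1}).
\]
Letting $J\to\infty$ and using \eqref{eq:div}, we get $m_j\le e^{-a_j}$ on all of $[0,T]$. Letting $j\to\infty$, we get $w=0$.\eop

\bigskip
\noindent{\bf Proof of Corollary \ref{cor:sharp}.} For (ii), note that $h(r)=2\lambda r$. So an admissible solution equals $-\lambda x/(1-\lambda t)$ for $t<1/\lambda$, and cannot be continuous at $t=1/\lambda$. The ``if'' part of (i) is Theorem \ref{th:main} (i).

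For the converse we recall the classical necessary condition \cite{Hopf,Wid}. Let $g=0$, and let $u=\nabla\phi$ be a classical solution on $[0,T]$, with $\phi(t,0)=0$. Then $\partial_t\phi-\Delta\phi+\frac12|u|^2$ depends only on $t$. Integration against a test function in $x$ shows that it has a primitive in $t$ which is continuous on $[0,T]$. After subtracting this primitive from $\phi$, the function $Z:=e^{-\phi/2}$ is a positive solution of the heat equation, continuous up to $t=0$. By the maximum principle $Z_t\ge e^{t\Delta}(\chi_kZ_0)$ for every $k$. Hence
\begin{equation}\label{eq:widder}
\int_{\R^d}\exp\Big(-\frac{\phi(0,y)}2-\frac{|y|^2}{4t}\Big)\,dy<\infty,\qquad0<t\le T .
\end{equation}
When $d=1$ this applies to every classical solution.

Suppose now that $k(r_n)\ge\eps r_n$ for some $\eps\in(0,1]$ and some sequence $r_n\to\infty$. Let
\[
f(r):=\frac2r\int_{r/2}^r\min(k(s),s)\,ds,\qquad u_0(x):=-f(|x|)\frac x{|x|}.
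\]
Then $u_0$ is continuous, $0\le f(r)\le\min(k(r),r)$, and $h(r)\le2r$. If there were a global admissible solution, it would be unique. It would thus commute with the orthogonal group, and so be a gradient. But $f\ge\eps r_n$ on $[2r_n,3r_n]$, so that $\phi(0,0)-\phi(0,y)\ge\eps r_n^2$ for $3r_n\le|y|\le4r_n$. This contradicts \eqref{eq:widder} for $t\ge8/\eps$.\eop

\section{Successive approximations}

We prove Theorem \ref{th:scheme}. We may assume $K>0$. Let $\cL_m:=\partial_t-\Delta+u^{(m-1)}\cdot\nabla$. Subtracting two consecutive equations in \eqref{eq:scheme} gives
\begin{equation}\label{eq:v}
\cL_mv^{(m)}=-v^{(m-1)}\cdot\nabla u^{(m-1)},\qquad v^{(m)}\big|_{t=0}=0\qquad(m\ge1).
\end{equation}

\begin{itemize}
\item[(i)] (uniform estimates) The bound $K_0$ is the maximum principle. Let $\ell^2:=\min(t/2,1/K)$ and $\theta=\theta(t)$. Then
\[
\ell K_0\le1,\qquad K_0/\ell\le2\theta/t,\qquad\ell\sup_{s\le T}\|g_s\|_\infty\le K\le\theta/t .
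\]
So (F2) gives $\|\nabla u^{(m)}_t\|_\infty\le a(t):=c_1\theta(t)/t$, with $c_1=c_1(d)$.

\item[(ii)] (convergence) By \eqref{eq:v} and the maximum principle, $\|v^{(m)}_t\|_\infty\le\int_0^ta(s)\|v_s^{(m-1)}\|_\infty\,ds$. Since $\|v^{(0)}_t\|_\infty\le K_0$ and $\int_0^ta\le2c_1\theta$, we obtain
\[
\|v^{(m)}_t\|_\infty\le\frac{K_0}{m!}\Big(\int_0^ta\Big)^m\le E_m:=K_0\,\frac{(2c_1\theta)^m}{m!}.
\]
For times in $[t/2,t]$, the right-hand side of \eqref{eq:v} is at most $a(t/2)E_{m-1}\le mE_m/t$. As $\ell/t\le1/\ell$, (F2) yields
\[
\|\nabla v^{(m)}_t\|_\infty\le C(d)\,(1+m)\,E_m/\ell .
\]
Both claims now follow from $K_0/\ell\le2\theta/t$ and $m!\ge(m/e)^m$.

\item[(iii)] (optimality) Taking $u_0=(f(x_1),0,\dots,0)$, we may assume $d=1$. Let $f$ be smooth and nonincreasing, with $f=2$ on $(-\infty,-3]$, $f=1$ on $[3,\infty)$, and $f'<0$ on $[-2,2]$. Then $1\le u^{(m)}\le2$ for $m\ge0$. The functions $z^{(m)}:=-\partial_xu^{(m)}$ satisfy
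\[
\cL_mz^{(m)}=z^{(m-1)}z^{(m)},\qquad\cL_mv^{(m)}=z^{(m-1)}v^{(m-1)} .
\]
In particular $z^{(m)}\ge0$.

The function $\psi(x):=(1-x^2)_+^3$ satisfies $\psi''-4|\psi'|\ge-C\psi$. Hence $e^{-Ct}\psi(x)$ and $e^{-Ct}\psi(x/2)$ are subsolutions for every $\cL_m$. Comparison with a small multiple of the second one gives $z^{(m)}\ge c_2>0$ on $[0,1]\times[-1,1]$, uniformly in $m\ge0$. Starting from $v^{(0)}\ge1$, we then get by induction
\[
v^{(m)}(t,x)\ge e^{-Ct}\psi(x)\,\frac{(c_2t)^m}{m!},\qquad t\le1 .
\]
This is the lower bound for $v^{(m)}_1$.

Finally, $e^{3+3t-x}$ is a supersolution, so $0\le u^{(m)}-1\le e^{3+3t-x}$. For large $m$ it follows that $|v^{(m)}(1,m^2)|\le e^{6-m^2}\le\frac12v^{(m)}(1,0)$. Hence $\|\partial_xv^{(m)}_1\|_\infty\ge v^{(m)}(1,0)/(2m^2)$.\eop
\end{itemize}

\section{Local estimates}

All the estimates of this section use the same cut-off function. Fix $A\ge1$ and $T>0$. Consider on $\R^n$ an operator
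\begin{equation}\label{eq:M}
\cM=\partial_t+b\cdot\nabla-\Tr(a\nabla^2),\qquad0\le a\le2I,\qquad\xi\cdot b(t,\xi)\ge-A\jap\xi^2,
\end{equation}
with $a$ symmetric. Let $\sigma:=2A+4n$ and $\varphi(t,\xi):=e^{\sigma t}\jap\xi^2$. A direct computation gives, for $t\le T$,
\begin{equation}\label{eq:phi}
\cM\varphi\ge2\big(\xi\cdot b+A\jap\xi^2\big)\ge0,\qquad|\nabla\varphi|^2\le4e^{\sigma T}\varphi .
\end{equation}
Given $R\ge1$, set
\[
L:=2e^{\sigma T}R^2,\qquad\eta:=1-\varphi/L,\qquad\cD:=\{0\le t\le T,\ \eta>0\},\qquad M:=2e^{\sigma T/2}.
\]
On $\cD$ we have $\jap\xi^2\le L\le(MR)^2$, $\cM\eta\le0$ and $|\nabla\eta|^2\le2/R^2$. On $[0,T]\times\bB_R$ we have $\eta\ge\frac12$.

\begin{Lemma}[subsolutions with an initial singularity]\label{lem:barrier}
Let $\gamma,A'\ge0$ and $T'\le T$. Let $z$ be continuous on $[0,T']\times\bB_{MR}$, with $z\le A'Rt^{-4/3}$. Assume that $z$ is $C^{1,2}$ and satisfies $\cM z\le\gamma$ wherever $t>0$ and $z>0$. Then, on $(0,T']\times\bB_R$,
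\[
z\le V+\gamma t+CR\,e^{-R^2/(Ct)},\qquad V:=\sup_{\bB_{MR}}z(0,\cdot)_+,
\]
where $C$ depends only on $A'$ and $T$.
\end{Lemma}

{\bf Proof.} Let $\kappa>0$, $\Lambda:=1+432(eA')^{1/2}$, and
\[
\Psi:=V+\gamma t+R\,\Phi,\qquad\Phi:=\eta^{-4}\exp\big(\Lambda t^{1/3}+152\kappa^2t/R^2-\kappa\eta\big).
\]
We have $\cM\eta\le0$, $\nabla\eta\cdot a\nabla\eta\le4/R^2$ and $(\kappa+4/\eta)^2+4/\eta^2\le2\kappa^2+36/\eta^2$. Therefore
\begin{equation}\label{eq:Phi}
\frac{\cM\Phi}\Phi\ge\frac\Lambda3t^{-2/3}+\frac{144}{R^2}\big(\kappa^2-\eta^{-2}\big)\qquad\text{on }\cD .
\end{equation}
The inequality $z<\Psi$ holds at $t=0$ and near $\{\eta=0\}$. If it failed somewhere in $\cD$, there would be a first contact point, with $t>0$ and $z=\Psi>0$. At that point $\cM\Psi\le\cM z\le\gamma$, that is, $\cM\Phi\le0$.

If $\kappa\eta\ge1$ there, this contradicts \eqref{eq:Phi}. If $\kappa\eta<1$, then $e^{-1}\eta^{-4}\le\Phi\le z/R\le A't^{-4/3}$. Thus $\eta^{-2}\le(eA')^{1/2}t^{-2/3}$, which again contradicts \eqref{eq:Phi}.

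So $z<\Psi$ for every $\kappa>0$. At a given point of $(0,T']\times\bB_R$ we choose $\kappa=R^2/(608t)$, and get $\Phi\le16\exp(\Lambda T^{1/3}-R^2/(2432t))$.\eop

\medskip
From now on $u$ is a classical solution of \eqref{eq:B} on $[0,T]$, and
\begin{equation}\label{eq:A}
x\cdot u(t,x)\ge-A\jap x^2,\qquad|g(t,x)|\le A\jap x .
\end{equation}
The constants depend only on $d$, $A$ and $T$.

\begin{Lemma}[one-sided bounds are two-sided]\label{lem:bernstein}
One has $|u(t,x)|\le C\jap x\,t^{-4/3}$.
\end{Lemma}

{\bf Proof.} Fix $x_0$, and take $R=\jap{x_0}$ and $\cM=\cL$ in the definition of $\eta$. Let $p:=x\cdot u+(A+d)L$. On $\cD$ we have $p\ge dL$, and \eqref{eq:phi} gives $\cL\eta\le-2p/L+2(A+d)$. The function
\[
F:=t^2\eta^4|u|^2p^{-1/2}
\]
is continuous on $\overline\cD$, and vanishes for $t=0$ and for $\eta=0$. Consider a point where it has a positive maximum. There $\nabla\log F=0$, whence
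\[
\big|\nabla\log|u|^2\big|^2=\big|\tfrac12\nabla\log p-4\nabla\log\eta\big|^2\le\tfrac12|\nabla\log p|^2+32|\nabla\log\eta|^2 .
\]
We also have $\cL\log F\ge0$ there. Since $\cL\log f=\cL f/f+|\nabla\log f|^2$ for $f>0$, this gives
\[
0\le\frac2t+\frac{4\cL\eta}\eta+36|\nabla\log\eta|^2+\frac{2u\cdot g-2|\nabla u|^2}{|u|^2}-\frac{|u|^2-2\dv u+x\cdot g}{2p}.
\]
As $p\ge d$, the divergence term is controlled by
\[
\frac{\dv u}p\le\frac{2|\nabla u|^2}{|u|^2}+\frac{d|u|^2}{8p^2}\le\frac{2|\nabla u|^2}{|u|^2}+\frac{|u|^2}{8p}.
\]
If $|u|\ge\sqrt L$ at this point, the two terms containing $g$ add up to at most $3A$. We then obtain
\[
\frac{2\sqrt3\,|u|}{\sqrt L}\le\frac{3|u|^2}{8p}+\frac{8p}{L\eta}\le\frac C{t\eta^2}.
\]
So $t\eta^2|u|\le C\sqrt L$ at the maximum point, and this is also true if $|u|<\sqrt L$. Consequently $F\le CLp^{-1/2}\le CR$ there, and hence on all of $\cD$.

At $(t,x_0)$ we have $\eta\ge\frac12$ and $p\le R|u|+CR^2$. Thus $U:=|u(t,x_0)|/R$ satisfies $t^2U^2\le C(1+U)^{1/2}$, which gives $U\le Ct^{-4/3}$.\eop

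\begin{Corollary}\label{cor:local}
One has $|u(t,x)|\le\sup_{|y|\le C\jap x}|u_0(y)|+C\jap x$.
\end{Corollary}

{\bf Proof.} Where $u\ne0$ we have $\cL|u|\le|g|$. By Lemma \ref{lem:bernstein}, we may apply Lemma \ref{lem:barrier} to $z=|u|$, with $R=\jap x$ and $\gamma=AMR$.\eop

\begin{Lemma}[compression estimate]\label{lem:compression}
There is $C_1\ge1$ such that, for all $R\ge1$ and all unit vectors $e$,
\[
-e\cdot(\nabla u)e\le C_1H(H+t^{-1/2})\quad\text{on }(0,T]\times\bB_R,\qquad\text{where }H:=R+h(C_1R).
\]
\end{Lemma}

{\bf Proof.} For $x\ne y$ let $\rho:=|x-y|$, $e:=(x-y)/\rho$, and
\[
q(t,x,y):=-e\cdot\big(u(t,x)-u(t,y)\big).
\]
Extended by $0$ on the diagonal, $q$ is continuous. Let $\cM_0$ and $\cM_1$ be the operators \eqref{eq:M} on $\R^{2d}$, with $2A$ in place of $A$, given by
\[
b=(u(t,x),u(t,y)),\qquad a=\begin{pmatrix}I&S\\S&I\end{pmatrix},
\]
where $S=I$ for $\cM_0$ and $S=I-2e\otimes e$ for $\cM_1$.

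Take an orthonormal basis $(e_i)$ with $e_1=e$. Then $\Tr(a\nabla^2)$ is the sum of the second derivatives along the lines $\eps\mapsto(x+\eps e_i,y+\eps Se_i)$, and $e$ is locally constant on each of these lines. Write $\delta u:=u(t,x)-u(t,y)$, and similarly $\delta g$. For both operators we find, off the diagonal,
\begin{equation}\label{eq:q}
\cM_iq=-e\cdot\delta g-\frac{|\delta u|^2-(e\cdot\delta u)^2}\rho\le|\delta g| .
\end{equation}
Moreover $\cM_1\omega(\rho)=-q\,\omega'(\rho)-4\omega''(\rho)$ for any smooth function $\omega$, and $\cM_1$ acts as $\cL$ on functions of $(t,x)$.

\begin{itemize}
\item[(i)] (bound for $q$) By \eqref{eq:q} and Lemma \ref{lem:bernstein}, Lemma \ref{lem:barrier} applies to $q$ and $\cM_0$. It gives $q\le h(Cr)+Cr$ whenever $\jap{(x,y)}\le r$.

\item[(ii)] (bound for $q/\rho$) Fix $(t_0,x_0)\in(0,T]\times\bB_R$. Let $\varphi=\varphi(t,x)$ be the function in \eqref{eq:phi} for $\cM=\cL$, and $\varphi_0:=\varphi(t_0,x_0)$. On the set $\{\varphi\le2\varphi_0,\ \rho\le1\}$ we have $\jap{(x,y)}\le CR$. By (i), $q\le H':=h(CR)+CR$ on this set, where we may assume $H'\ge R$. Let $\ell:=\min(1/H',\sqrt{t_0/2})\le1$. On the compact set
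\[
\{t_0-\ell^2\le t\le t_0,\ \rho\le\ell,\ \varphi\le2\varphi_0\}
\]
we compare $q$ with
\[
\Psi:=H'\Big[N\Big(\frac{2\rho}\ell-\frac{\rho^2}{\ell^2}\Big)+\frac{t_0-t}{\ell^2}+\Big(\frac\varphi{\varphi_0}-1\Big)_+^3\Big],\qquad N\ge1 .
\]
We have $q\le\Psi$ wherever $\rho=0$, $\rho=\ell$, $t=t_0-\ell^2$ or $\varphi=2\varphi_0$. A positive maximum of $q-\Psi$ would therefore be attained at a point where $\cM_1q\ge\cM_1\Psi$. But $q\le H'\le1/\ell$ and \eqref{eq:phi} give
\[
\cM_1\Psi\ge H'\big(6N\ell^{-2}-\ell^{-2}-48e^{\sigma T}\big),
\]
while $\cM_1q\le CR\le CH'$ by \eqref{eq:q}. This is impossible if $N=N(d,A,T)$ is large enough.
\end{itemize}
Hence $q(t_0,x_0,x_0-\rho e)\le2NH'\rho/\ell$ for every unit vector $e$ and every $\rho\le\ell$. Dividing by $\rho$ and letting $\rho\to0$ proves the lemma.\eop

\end{document}
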